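\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={28mm,28mm},vmargin={30mm,35mm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hlow}{H_{\rm low}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A barrier to Reynolds-robust discretizations of the Navier--Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

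\begin{document}
\maketitle

\begin{abstract}
We show that no numerical method for the incompressible Navier--Stokes equations with no-slip walls converges at an algebraic rate uniformly in the Reynolds number ${\rm Re}$, even for small smooth forces.
The result covers every deterministic method, adaptive or not, that accesses the force through $n$ exact linear measurements. Hybrid High-Order, finite element, finite volume, and spectral methods on arbitrary meshes are all of this type.
In an annular duct, as long as $n\le\exp(c\,{\rm Re}^{1/4})$, the worst-case velocity error is at least $c$ in the maximum norm and $c\,{\rm Re}^{-1/4}$ in $L^2$.
Thus no method converges uniformly in ${\rm Re}$ in the maximum norm, and the uniform $L^2$-error decays no faster than $1/\log n$.
In a plane channel, an $L^2$-error below $c\,{\rm Re}^{-3/4}$ requires more than $\exp(c\,{\rm Re}^{1/2})$ measurements.
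For methods that depend continuously on the data, uniform algebraic rates fail for generic smooth forces.
\end{abstract}

\section{Introduction}

Error estimates that remain meaningful at small viscosity have been a goal of computational fluid mechanics at least since the work of Johnson and Saranen \cite{JS}.
In the framework of Hybrid High-Order (HHO) methods \cite{DE}, Aghili and Di Pietro \cite{AD} obtained estimates for the Oseen problem that cover the whole range of P\'eclet numbers. They also pointed out that a similar analysis of the Navier--Stokes problem is far from obvious.

Much progress has been made on the nonlinear problem; see \cite{BF,SLLL}, the survey \cite{GJN} and, for HHO methods on general meshes, \cite{CD}.
The estimates in these works are called \emph{semi-robust}.
They contain no explicit negative power of the viscosity $\nu$, but they involve Sobolev norms of the exact velocity $u$ and a factor of the form $\exp(C\int_0^T\|\nabla u\|_{L^\infty})$.
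Near a no-slip wall, these quantities blow up as $\nu\to0$.
A \emph{robust} estimate would instead have a right-hand side that depends only on the data and on the number of unknowns.
For many linear advection-diffusion problems such estimates hold, even in the maximum norm, on meshes adapted to the layers \cite{FHMOS,RST}.
For the Navier--Stokes problem, results in this direction assume stability or scale separation for the exact flow \cite{JRB,Burman}.
One would like to know whether a better stabilization, mesh, or adaptive strategy can remove these assumptions.

In this work we prove that none can.
We construct pairs of small smooth forces that a given method cannot tell apart, but whose flows differ by a quantity of order one in the maximum norm.
This is possible until the size of the discretization is exponential in a power of the Reynolds number, long after the boundary layer has been resolved.
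All the flows involved are smooth and unique.
We are not aware of any earlier lower bound for this problem that is superpolynomial in the Reynolds number and applies to all such methods.

The closest results come from hydrodynamic stability.
Grenier \cite{Grenier} proved that perturbations of size $\nu^j$, with $j$ arbitrary, can grow to size $\nu^{1/4}$ in a boundary layer. Grenier and Nguyen \cite{GN} reached size one for analytic profiles, allowing a small additional force.
These theorems do not limit numerical methods in the above sense, for two reasons.
First, the layer is placed in the initial datum, which is then not uniformly smooth.
Second, the perturbations are seen by any method that resolves the layer, and a polynomial number of unknowns suffices for that.

Our proof has three ingredients.
The unstable layer is generated from rest by a fixed smooth force.
The unstable mode is then excited by the self-interaction of an oscillating force. This effect is quadratic and is the same for all directions in a space of exponentially large dimension, so linear measurements cannot rule it out.
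Finally, the layer is shaped so that its centrifugal instability \cite{DR} is almost as fast as the energy inequality allows. This lets us follow the perturbation from exponentially small size to size one by energy estimates alone.

Several ideas are borrowed.
Lower bounds based on indistinguishable data are standard in information-based complexity \cite{TWW}.
That unobserved small scales limit predictability goes back to Lorenz \cite{Lorenz}, and oscillating forces are used to act on other modes in control theory \cite{AS}.
We also use the indefinite Lyapunov forms of \cite{DK}, a superlinear bootstrap in the spirit of \cite{FSV} and, in the plane case, the high-order expansions of \cite{Grenier}.

Section \ref{sec:continuous} states the continuous problem, and Section \ref{sec:setting} defines the class of methods.
The main results, Theorems \ref{thm:annulus}--\ref{thm:generic}, are stated and discussed in Section \ref{sec:main}.
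Their proofs occupy Section \ref{sec:proofs}, except for the construction in the plane channel, which is given in Appendix \ref{sec:channel}.

\section{Continuous problem}\label{sec:continuous}

We consider two domains, both periodic in a variable $z\in\Real/2\pi\mathbb Z$:
the \emph{annular duct} $\Omega_{\rm a}:=\{(r,\theta,z):1<r<2\}$, written in cylindrical coordinates, and the \emph{plane channel} $\Omega_{\rm c}:=\{(y,z):0<y<1\}$.
Let $\Omega$ be one of them, $d$ its dimension, $T>0$ a final time, and $\nu={\rm Re}^{-1}\in(0,1]$.
The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:ns}
\begin{alignedat}{2}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p&=f&\qquad&\text{in }(0,T)\times\Omega,\\
\nabla\cdot u&=0&&\text{in }(0,T)\times\Omega,\\
u&=0&&\text{on }(0,T)\times\partial\Omega\text{ and at }t=0.
\end{alignedat}
\end{equation}
We denote by $\cF$ the Fr\'echet space of forces in $C^\infty([0,T]\times\overline\Omega)^d$ that vanish to infinite order at $t=0$ and, if $\Omega=\Omega_{\rm a}$, are axisymmetric.
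For every $f\in\cF$, problem \eqref{eq:ns} has a unique smooth velocity $u^\nu[f]$.
This is the classical theory of plane flows and of axisymmetric flows away from the axis \cite{Lady}.
We write $\|\cdot\|_{\infty,q}$ for the norm of $L^\infty(0,T;L^q(\Omega)^d)$.

\begin{remark}[Class of data]
A lower bound for a class of data holds for every larger class.
The symmetry and the zero initial datum therefore strengthen the results.
\end{remark}

\section{Discrete setting}\label{sec:setting}

The only feature of a discretization that matters here is how it reads the force.

\begin{definition}[Measurements and methods]\label{def:method}
A \emph{measurement} is either a linear functional on $\cF$, or a map $f\mapsto(\Lambda(f(t)))_{t\in[0,T]}$, where $\Lambda$ is a linear functional on $C^\infty(\overline\Omega)^d$.
A \emph{method of size $n$} is a map $\cM:\cF\to L^\infty(0,T;L^2(\Omega)^d)$ with the following property.
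For each $f\in\cF$ there are at most $n$ measurements such that $\cM(f+g)=\cM(f)$ whenever all of them vanish on $g\in\cF$.
\end{definition}

The method may depend on $\nu$ in any way, and its computing power is unlimited.
Each measurement may be chosen in view of the previous outcomes. Indeed, if those made on $f$ vanish on $g$, then by induction the same ones are made on $f+g$, with the same outcomes.

As a model, take the HHO spaces of degree $k$ and the viscous and coupling forms ${\rm a}_{\nu,h}$ and ${\rm b}_h$ of \cite{AD}, together with any discrete convective form ${\rm t}_h$.
The corresponding scheme requires that, for all discrete $(\underline v_h,q_h)$,
\begin{equation}\label{eq:hho}
(\partial_tu_h,v_h)+{\rm a}_{\nu,h}(\underline u_h,\underline v_h)+{\rm t}_h(\underline u_h,\underline u_h,\underline v_h)+{\rm b}_h(\underline v_h,p_h)-{\rm b}_h(\underline u_h,q_h)=(f,v_h).
\end{equation}
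Here $\underline v_h$ collects the element and face unknowns, and $v_h$ is the broken polynomial formed by the element unknowns.
The force enters only through its moments of degree $\le k$ on the $N_{\cT}$ mesh elements.
Any velocity computed from \eqref{eq:hho}, with any stabilization or post-processing, thus defines a method of size $d\binom{k+d}{d}N_{\cT}$.

\begin{remark}[Other methods]
The same applies to finite element, finite volume, spectral, and collocation methods.
For a scheme that uses quadrature, including a space-time adaptive one, $n$ is at most the number of evaluations of components of $f$.
No mesh regularity is required.
\end{remark}

\section{Main results}\label{sec:main}

Fix an integer $s\ge0$, as large as desired, and a real number $\eta>0$, as small as desired.
With $\|\cdot\|_{C^s}$ denoting the norm of $C^s([0,T]\times\overline\Omega)^d$, the smallest error that a method of size $n$ can guarantee is
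\[
E_q(n,\nu):=\inf_{\cM\text{ of size }n}\ \sup_{f\in\cF,\ \|f\|_{C^s}\le\eta}\|u^\nu[f]-\cM(f)\|_{\infty,q}.
\]

\begin{theorem}[Annular duct]\label{thm:annulus}
Let $\Omega=\Omega_{\rm a}$.
There are $c,c',\nu_0>0$, depending only on $T$, $s$, and $\eta$, such that, for all $\nu\le\nu_0$ and all $q\in[2,\infty]$,
\begin{equation}\label{eq:annulus}
E_q(n,\nu)\ge c\,\nu^{\frac1{2q}}\qquad\text{whenever}\qquad n\le\exp\big(c\,\nu^{-\frac14}\big).
\end{equation}
In particular, for all $n\ge2$,
\[
\sup_{0<\nu\le1}E_\infty(n,\nu)\ge c',\qquad\sup_{0<\nu\le1}E_2(n,\nu)\ge\frac{c'}{\log n}.
\]
\end{theorem}

\begin{theorem}[Plane channel]\label{thm:channel}
Let $\Omega=\Omega_{\rm c}$.
There are $c,c',\nu_0>0$, depending only on $T$, $s$, and $\eta$, such that, for all $\nu\le\nu_0$,
\begin{equation}\label{eq:channel}
E_2(n,\nu)\ge c\,\nu^{\frac34}\qquad\text{whenever}\qquad n\le\exp\big(c\,\nu^{-\frac12}\big).
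\end{equation}
In particular, $\sup_{0<\nu\le1}E_2(n,\nu)\ge c'(\log n)^{-3/2}$ for all $n\ge2$.
\end{theorem}

In these statements the worst force depends on $n$ and $\nu$.
The next one concerns a single force.

\begin{theorem}[Generic forces]\label{thm:generic}
Let either $\Omega=\Omega_{\rm a}$, $q\in[2,\infty]$, and $\varpi:=2/q$, or $\Omega=\Omega_{\rm c}$, $q=2$, and $\varpi:=3/2$.
For $\nu\in(0,1]$ and $n$ in an infinite set of positive integers, let $\cM_{n,\nu}$ be a method of size $n$ that is continuous from $\cF$ to $L^\infty(0,T;L^2(\Omega)^d)$.
Let $\rho_n>0$ satisfy $\rho_n(\log n)^{\varpi}\to0$.
Then, for all $f$ in a dense $G_\delta$ subset of $\cF$,
\[
\sup_n\ \rho_n^{-1}\sup_{0<\nu\le1}\|u^\nu[f]-\cM_{n,\nu}(f)\|_{\infty,q}=+\infty.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:annulus}--\ref{thm:generic}]
See Section \ref{sec:conclusion}.
\end{proof}

\begin{remark}[Size of the error]
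A layer of unit amplitude and thickness $\nu^{1/2}$ has $L^q$-norm of order $\nu^{1/(2q)}$.
The error in \eqref{eq:annulus} is therefore of the same order as the boundary layer itself.
\end{remark}

\begin{remark}[Constants in semi-robust estimates]
Consider \eqref{eq:hho} on uniformly refined meshes of $\Omega_{\rm c}$. Suppose that, for some $j>0$, the bound $\|u-u_h\|_{\infty,2}\le C(\nu)h^j$ holds on all these meshes whenever $\|f\|_{C^s}\le\eta$.
Taking the finest mesh allowed in \eqref{eq:channel} gives $C(\nu)\ge\exp(c''\nu^{-1/2})$ for small $\nu$, with $c''>0$.
This is the size of the factor $\exp(C\int_0^T\|\nabla u\|_{L^\infty})$ for a layer of thickness $\nu^{1/2}$.
Such growth is thus not an artefact of Gronwall's lemma.
\end{remark}

\begin{remark}[Comparison with the Oseen problem]
Replace $(u\cdot\nabla)u$ in \eqref{eq:ns} by advection along a given solenoidal field. The problem is then linear, and $\|u\|_{\infty,2}\le\int_0^T\|f\|_{L^2}$ for all $\nu$.
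Replacing $f$ by a piecewise polynomial projection shows that $E_2(n,\nu)\le Cn^{-s/d}$ uniformly in $\nu$.
The barrier is therefore specific to the nonlinear problem.
For \eqref{eq:ns}, the same argument and the usual two-dimensional stability estimate give $E_2(n,\nu)\le\exp(C\nu^{-2})n^{-s/d}$.
Hence the logarithm of the size needed to reach the $L^2$-accuracies in \eqref{eq:annulus} and \eqref{eq:channel} lies between two powers of ${\rm Re}$.
\end{remark}

\begin{remark}[Limitations]
We do not exclude uniform convergence in $L^2$ at a logarithmic or slower rate, and we do not claim that the exponents are optimal.
Randomized methods, analytic forces, and statistical quantities are not covered.
\end{remark}

\section{Proofs}\label{sec:proofs}

Until Section \ref{sec:conclusion}, we take $\Omega=\Omega_{\rm a}$ and prove the following result.

\begin{proposition}[Invisible perturbations]\label{prop:key}
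There are $c,\nu_0>0$ and $\bar f\in\cF$ with $\|\bar f\|_{C^s}\le\eta/2$ such that the following holds.
For all $\nu\le\nu_0$ and any family of at most $\exp(c\nu^{-1/4})$ measurements, there is $g\in\cF$, on which all of them vanish, with
\[
\|g\|_{C^s}\le\exp(-c\nu^{-\frac14}),\qquad\|u^\nu[\bar f+g]-u^\nu[\bar f]\|_{\infty,q}\ge2c\,\nu^{\frac1{2q}}\quad\forall q\in[2,\infty].
\]
Both $\bar f$ and $g$ vanish for $t$ near $0$ and near $T$.
\end{proposition}

The constants $C$, and those hidden in $\lesssim$, $\simeq$, and $O(\cdot)$, may depend on $T$, $s$, $\eta$, and the base flow.
They do not depend on $\nu$, $q$, the measurements, or the parameters $N$, $\delta$, $\lambda$, $a_*$ introduced below.
The viscosity is always assumed small enough.

\subsection{Base flow}

Write $u=v+r^{-1}\Gamma\be_\theta$ with $v=v_r\be_r+v_z\be_z$.
For an axisymmetric force $f=f_\theta\be_\theta$, problem \eqref{eq:ns} becomes
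\begin{equation}\label{eq:axi}
\begin{aligned}
\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=r^{-3}\Gamma^2\be_r,\qquad\nabla\cdot v=0,\\
\partial_t\Gamma+v\cdot\nabla\Gamma-\nu\big(r\partial_r(r^{-1}\partial_r\Gamma)+\partial_z^2\Gamma\big)&=rf_\theta.
\end{aligned}
\end{equation}
Set $y:=r-1$ and $t_0:=T/2$. Fix $\chi\in C^\infty([0,1])$ equal to $1$ near $0$ and to $0$ near $1$.
Given $U\in C_c^\infty(0,t_0)$, let $\bar G(t,y)$ solve
\[
\partial_t\bar G-\nu r\partial_y(r^{-1}\partial_y\bar G)=U'(t)\chi(y)
\]
with zero initial and boundary values.
For any $A>0$, the pair $(v,\Gamma)=(0,A\bar G)$ solves \eqref{eq:axi} with the force
\[
\bar f:=AU'(t)\chi(y)r^{-1}\be_\theta,
\]
which does not depend on $\nu$.
The boundary layer of this flow is described by
\[
\cG(t,Y):=-\int_0^tU(t')\mathcal K(t-t',Y)\,dt',\qquad\mathcal K(t,Y):=\frac{Ye^{-Y^2/(4t)}}{(4\pi t^3)^{1/2}}.
\]
This function solves the heat equation for $Y>0$ with boundary value $-U$, and its derivatives are bounded there.
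We put $\cG_0:=\cG(t_0,\cdot)$.

\begin{lemma}[Reachable layers]\label{lem:base}
(i) As $U$ ranges over $C_c^\infty(0,t_0)$, the profiles $\cG_0$ form a dense subspace of the odd Schwartz functions.

(ii) For $t\in[t_0,T]$, the remainder $R(t,y):=\bar G(t,y)-\cG(t,y/\sqrt\nu)$ satisfies $|R|+\sqrt\nu|\partial_yR|\lesssim\sqrt\nu$. Moreover, $\nu|\partial_y^2\bar G|\lesssim1$.
\end{lemma}

\begin{proof}
(i) Letting $U$ approach a Dirac mass, we see that the closure contains $Ye^{-\mu Y^2}$ for all $\mu>1/(4t_0)$.
Differentiating in $\mu$, it contains $Y^{2j+1}e^{-\mu Y^2}$ for all $j\ge0$.
It thus contains all odd Hermite functions at a fixed scale, and their span is dense.

(ii) The function $\tilde R:=\bar G-\chi(y)\big(U(t)+\cG(t,y/\sqrt\nu)\big)$ vanishes at both walls and for $t$ near $0$.
It solves the equation of $\bar G$ with a right-hand side that is $O(\sqrt\nu)$, together with its time derivative.
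The maximum principle gives $|\tilde R|+|\partial_t\tilde R|\lesssim\sqrt\nu$, and the equation then gives $|\partial_y(r^{-1}\partial_y\tilde R)|\lesssim\nu^{-1/2}$.
By the mean value theorem, every interval of length $\sqrt\nu$ contains a point where $|\partial_y\tilde R|\lesssim1$.
Hence $|\partial_y\tilde R|\lesssim1$ and $|\partial_y^2\tilde R|\lesssim\nu^{-1/2}$ everywhere.
For $t\ge t_0$, the difference $R-\tilde R$ and its derivatives are exponentially small.
\end{proof}

Applying (i) to the odd extension of a smoothed tent function of height $0.995$ and slopes $\pm0.995$, we fix $U$ such that
\begin{equation}\label{eq:profile}
\|\cG_0\|_{L^\infty}<1,\qquad\|\cG_0'\|_{L^\infty}<1,\qquad\max_{Y>0}\,(-\cG_0\cG_0')>0.98.
\end{equation}
We then fix $A$ so small that $\|\bar f\|_{C^s}\le\eta/2$.

\subsection{Rescaled problem}

Let $L>0$ and $T_1\in(0,T/2)$ be constants, to be fixed in Lemma \ref{lem:linear}. Set
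\[
m:=\lfloor L/\sqrt\nu\rfloor,\quad t_*:=\frac1A\Big(\frac L{2m}\Big)^{\frac12},\quad(Y,Z):=(my,mz),\quad\tau:=\frac{t-t_0}{t_*},\quad\varepsilon:=\nu m^2t_*,\quad\tau_*:=\frac{T_1}{t_*}.
\]
Thus $r=1+Y/m$, $\varepsilon\simeq\nu^{1/4}$, and $\tau_*\simeq\varepsilon^{-1}$.

Our perturbations of the force are azimuthal, even and $2\pi$-periodic in $Z$, and zero for $\tau\le0$.
By uniqueness, we can work on the strip $(0,m)\times(\Real/2\pi\mathbb Z)$, with $v_Y$ and $\Gamma$ even in $Z$ and $v_Z$ odd.
We measure $v$ in units of $(mt_*)^{-1}$, write $\Gamma=AG$, and take as unknown
\[
w:=(v,\gamma),\qquad\gamma:=L(G-\bar G).
\]
Let $H$ be the space of square-integrable pairs with these parities, with $v$ solenoidal and tangent to the walls. Its inner product is
\[
(w,\tilde w):=\frac1\pi\int_0^{2\pi}\!\!\int_0^m(v\cdot\tilde v+\gamma\tilde\gamma)\,r\,dY\,dZ,
\]
and $\|\cdot\|$ is the corresponding norm.
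With $\PP$ denoting the Leray projector and $F$ the rescaled perturbation of the force, \eqref{eq:axi} becomes
\begin{equation}\label{eq:w}
\partial_\tau w+\varepsilon\cA w=Bw+\cN(w,w)+F,\qquad w(0)=0.
\end{equation}
Here $\cA$ acts as the no-slip Stokes operator on $v$, and as $-r\partial_Y(r^{-1}\partial_Y\cdot)-\partial_Z^2$ with Dirichlet conditions on $\gamma$. The other terms are
\begin{gather*}
Bw:=\big(\PP(\alpha\gamma\be_Y),\ \beta v_Y\big),\qquad\alpha:=r^{-3}\bar G,\qquad\beta:=-L\partial_Y\bar G,\\
\cN(w,\tilde w):=\Big(\PP\Big(-(v\cdot\nabla)\tilde v+\frac{\gamma\tilde\gamma}{2Lr^3}\be_Y\Big),\ -v\cdot\nabla\tilde\gamma\Big).
\end{gather*}
Integration by parts gives $(\cA w,w)=\|\nabla w\|^2$, since $\int_0^m\gamma\,\partial_Y\gamma\,dY=0$.

Let $\alpha_0(Y):=\cG_0(Y/L)$ and $\beta_0(Y):=-\cG_0'(Y/L)$.
By Lemma \ref{lem:base}, $\alpha$ and $\beta$ are bounded in $W^{1,\infty}(0,m)\cap L^2(0,m)$, uniformly in $\tau$ and $\nu$, and
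\begin{equation}\label{eq:frozen}
\varrho:=\frac1m+\varepsilon+\sup_{0\le\tau\le\tau_*}\big(\|\alpha-\alpha_0\|_{L^\infty}+\|\beta-\beta_0\|_{L^\infty}\big)\longrightarrow0\qquad\text{as }(\nu,T_1)\to0.
\end{equation}
By \eqref{eq:profile}, we may assume that $|\bar G|\le1$ and $|\beta|\le1$ for $\tau\in[0,\tau_*]$.

The \emph{linear problem} is \eqref{eq:w} without the term $\cN$, and a \emph{free solution} solves the linear equation with $F=0$ and any initial value.
The linear problem preserves Fourier modes in $Z$.
For a time interval $I$, set
\[
\tn{w}_I^2:=\sup_I\|w\|^2+\varepsilon\int_I\|w\|_{H^1}^2.
\]
Let $\cT(w,\tilde w)$ solve the linear problem with $F=\cN(w,\tilde w)$.
We have $|(\cN(w,\tilde w),\hat w)|\lesssim\|\,|w||\tilde w|\,\|\,\|\hat w\|_{H^1}$ for all $\hat w\in H\cap H_0^1$.
The energy estimate and Ladyzhenskaya's inequality $\|w\|_{L^4}^2\lesssim\|w\|\|w\|_{H^1}$ therefore give, for $I=[0,\tau]$,
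\begin{equation}\label{eq:bilinear}
\tn{\cT(w,\tilde w)}_I\lesssim e^{C\tau}\varepsilon^{-\frac12}\|\,|w||\tilde w|\,\|_{L^2(I;L^2)}\lesssim e^{C\tau}\varepsilon^{-1}\tn{w}_I\tn{\tilde w}_I.
\end{equation}

Finally, let $\Pi$ be the orthogonal projector onto the space $\Hlow$ of the Fourier modes $0$ and $1$. Its elements have the form
\begin{equation}\label{eq:low}
v_Y=r^{-1}\psi(Y)\cos Z,\qquad v_Z=-r^{-1}\psi'(Y)\sin Z,\qquad\gamma=\gamma_0(Y)+\gamma_1(Y)\cos Z,
\end{equation}
with $\psi\in H_0^1(0,m)$, and their squared norm is $\int_0^m\big(r^{-1}(\psi'^2+\psi^2)+r\gamma_1^2+2r\gamma_0^2\big)$.

\subsection{Linear growth}

We need exponential growth up to time $\tau_*\simeq\varepsilon^{-1}$, in spite of the viscosity and the drift of the coefficients.
It will follow from a quadratic form that differs from $-\|w\|^2$ by finitely many smooth terms.

\begin{lemma}[Lyapunov form]\label{lem:form}
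Let $X$ be a real Hilbert space, $X_0$ a dense subspace, and $B_0$ a bounded operator on $X$ such that $B_0+B_0^*$ is compact.
Let $\sigma>0$ be such that no point of the spectrum of $B_0$ has real part $\sigma$. Let $P_+$ be the spectral projector for the real parts larger than $\sigma$, and let $\zeta_0\in X$ satisfy $P_+\zeta_0\ne0$.
Then there are finitely many $\xi_i\in X_0$ and $\varsigma_i\in\Real$, and $c_0>0$, such that the form
$Q_0(\xi,\tilde\xi):=\sum_i\varsigma_i\langle\xi,\xi_i\rangle\langle\tilde\xi,\xi_i\rangle-\langle\xi,\tilde\xi\rangle$
satisfies
\[
Q_0(\zeta_0,\zeta_0)>0,\qquad Q_0\big((B_0-\sigma)\xi,\xi\big)\ge c_0\|\xi\|_X^2\quad\forall\xi\in X.
\]
\end{lemma}

\begin{proof}
The operator $B_0$ is a compact perturbation of a skew-adjoint one. Hence its spectrum off the imaginary axis consists of isolated eigenvalues of finite multiplicity, $P_+$ has finite rank, and $e^{tB_0}$ is a compact perturbation of an isometry.
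With $P_-:=I-P_+$, consider the quadratic form
\[
\tilde Q(\xi,\xi):=K\int_0^\infty\|e^{-t(B_0-\sigma)}P_+\xi\|_X^2\,dt-2\sigma\int_0^\infty\|e^{t(B_0-\sigma)}P_-\xi\|_X^2\,dt.
\]
It satisfies $2\tilde Q((B_0-\sigma)\xi,\xi)=K\|P_+\xi\|_X^2+2\sigma\|P_-\xi\|_X^2$, and it is positive at $\zeta_0$ for $K$ large.
The integrals converge in operator norm and $2\sigma\int_0^\infty e^{-2\sigma t}dt=1$. So $\tilde Q$ is represented by $-I$ plus a compact symmetric operator.
Approximate the latter in norm by a symmetric operator of finite rank with range in $X_0$. Both strict inequalities persist.
\end{proof}

\begin{lemma}[Linear growth]\label{lem:linear}
One can fix $L$, $T_1$, $\sigma>0.95$, and $b\in C_c^\infty(0,\infty)$ so that the following holds.
There is a quadratic form $Q(w)=\sum_i\varsigma_i(w,\hat w_i)^2-\|w\|^2$ on $\Hlow$ such that $\zeta:=(\PP(b\cos Z\,\be_Y),0)$ and every free solution $\ell$ with values in $\Hlow$ satisfy
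\begin{equation}\label{eq:cone}
Q(\zeta)\gtrsim1,\qquad\frac{d}{d\tau}Q(\ell)-2\sigma Q(\ell)\gtrsim\|\ell\|^2\quad\text{for }\tau\le\tau_*.
\end{equation}
The finite family $(\varsigma_i)$ is independent of $\nu$. The $\hat w_i$ are supported in a fixed compact subset of $\{Y>0\}$, and their derivatives are bounded uniformly in $\nu$.
\end{lemma}

\begin{proof}
(i) \emph{Limit problem.}
Let $X:=H_0^1(0,\infty)\times L^2(0,\infty)$, with the full $H^1$ inner product on the first factor, and let $X_0:=C_c^\infty(0,\infty)^2$. Define $B_0$ by
\[
\langle B_0(\psi,\gamma_1),(\tilde\psi,\tilde\gamma_1)\rangle:=\int_0^\infty(\alpha_0\gamma_1\tilde\psi+\beta_0\psi\tilde\gamma_1).
\]
Since $\alpha_0$ and $\beta_0$ decay, $B_0$ is compact.
By \eqref{eq:profile}, $\alpha_0\beta_0>0.98$ on an interval of length proportional to $L$. We can therefore fix $L$ so large that
\[
\lambda_0^2:=\max\Big\{\int_0^\infty\alpha_0\beta_0\psi^2:\psi\in H_0^1,\ \|\psi\|_{H^1}=1\Big\}>0.98^2,\qquad\lambda_0>0.
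\]
The maximum is attained, by compactness, at some $\psi_*$.
Its Euler--Lagrange equation says that $(\psi_*,\pm\beta_0\psi_*/\lambda_0)$ are eigenvectors of $B_0$ with eigenvalues $\pm\lambda_0$.
Choose $\sigma\in(0.95,0.98)$ different from the real parts of all eigenvalues. Then $P_+(\psi_*,0)\neq0$.

For $b\in C_c^\infty(0,\infty)$, let $\psi_b\in H_0^1$ solve $-\psi_b''+\psi_b=b$.
These functions are dense in $H_0^1$, so we can fix $b$ such that $\zeta_0:=(\psi_b,0)$ satisfies $P_+\zeta_0\ne0$.
Let $Q_0$ and $\xi_i=(\psi_i,\gamma_{1,i})$ be given by Lemma \ref{lem:form}.

(ii) \emph{Transfer to the viscous problem.}
Define $\hat w_i$ from $\xi_i$ by \eqref{eq:low}, with $\gamma_0=0$.
To $\ell$, written as in \eqref{eq:low}, associate $\xi:=(r^{-1/2}\psi,r^{1/2}\gamma_1)\in X$, extended by zero.
We have $\partial_Yr=1/m$, and $r=1+O(1/m)$ on the supports of the $\xi_i$. With $\varrho$ as in \eqref{eq:frozen}, it follows that
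\begin{alignat*}{2}
(\ell,\hat w_i)&=\langle\xi,\xi_i\rangle+O(\varrho\|\ell\|),&\qquad\|\ell\|^2&=\|\xi\|_X^2+\|\gamma_0\|^2+O(\varrho\|\ell\|^2),\\
\frac d{d\tau}(\ell,\hat w_i)&=\langle B_0\xi,\xi_i\rangle+O(\varrho\|\ell\|),&\frac12\frac d{d\tau}\|\ell\|^2&\le\langle B_0\xi,\xi\rangle+O(\varrho\|\ell\|^2).
\end{alignat*}
In the third relation we have moved $\varepsilon\cA$ onto $\hat w_i$, and in the fourth we have dropped the dissipation.
Consequently,
\[
\frac12\frac d{d\tau}Q(\ell)-\sigma Q(\ell)\ge c_0\|\xi\|_X^2+\sigma\|\gamma_0\|^2-C\varrho\|\ell\|^2,
\]
with $C$ independent of $T_1$.
By \eqref{eq:frozen}, the second inequality in \eqref{eq:cone} holds once $T_1$ is fixed small enough.

For the first one, note that $(\zeta,\ell)=\int b\psi$ for every $\ell\in\Hlow$.
This gives $(\zeta,\hat w_i)=\langle\zeta_0,\xi_i\rangle$ and, by duality, $\|\zeta\|\le\|\zeta_0\|_X+C/m$.
Hence $Q(\zeta)\ge Q_0(\zeta_0,\zeta_0)-C/m$.
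\end{proof}

\subsection{Excitation by oscillating forces}

Let $N\ge\nu^{-1}$ be an integer, and fix $\chi_b\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $b$.
For $1\le j\le N+1$, set $k_j:=j(N+1)$ and
\[
\phi_j:=\big(0,\ \chi_b(Y)\cos k_jZ+2Lr^3b(Y)\cos(k_j+1)Z\big)\in H.
\]
Let $\phi:=\sum_jc_j\phi_j$, where the real coefficients are \emph{arbitrary} subject to $\sum_jc_j^2=1$.

A product of two functions with modes among the $k_j$ and $k_j+1$ contains only the modes $0$ and $1$ and modes $\ge N$. Factors with different indices $j$ contribute only to the latter.
Since $\PP$ annihilates radial fields that depend only on $Y$, we find $\Pi\cN(\phi,\phi)=\sum_jc_j^2\,\zeta=\zeta$.
Besides its modes and its fixed support, we use only the following properties of $\phi$:
\begin{equation}\label{eq:phi}
\|\phi\|_{C^l}\le C_lN^{2l+1}\quad(l\ge0),\qquad\|\Pi\cN(\phi,\phi)\|\lesssim1,\qquad Q(\Pi\cN(\phi,\phi))\gtrsim1.
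\end{equation}
Fix $\omega\in C_c^\infty(0,1)$ with $\int\omega^2=1$, and put
\[
\Delta:=N^{-16},\qquad w_0(\tau):=\omega(\tau/\Delta)\phi.
\]
Let $w_1$ solve the linear problem with $F=\partial_\tau w_0$, and let $w_2:=\cT(w_1,w_1)$.

\begin{lemma}[Quadratic response]\label{lem:seed}
It holds $\tn{w_1}_{[0,\tau_*]}\lesssim N$.
Moreover, there is a free solution $\ell_2$ on $[1,\tau_*]$, with values in $\Hlow$, such that $\|\ell_2(1)\|\simeq\Delta$ and
\begin{alignat}{2}
\|w_1(\tau)\|+\|w_2(\tau)-\ell_2(\tau)\|&\lesssim e^{-N/2}&\qquad&(2\le\tau\le\tau_*),\label{eq:seed}\\
\|\ell_2(\tau')\|&\lesssim e^{-\sigma(\tau-\tau')}\|\ell_2(\tau)\|&&(1\le\tau'\le\tau\le\tau_*).\label{eq:growth}
\end{alignat}
\end{lemma}

\begin{proof}
(i) \emph{High modes.}
Since $\varepsilon^{-1}\lesssim N^{1/2}$, we have $\varepsilon\|\nabla w\|^2\gtrsim N^{3/2}\|w\|^2$ on the modes $\ge N$.
On these modes the dissipation absorbs $(Bw,w)$, and free solutions decay at least like $e^{-2N\tau}$.
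The difference $w_1-w_0$ solves the linear problem with $F=(B-\varepsilon\cA)w_0$, whose norm in $L^1(0,\tau_*;H)$ is $O(\Delta N^5)$. Therefore
\begin{equation}\label{eq:w1}
\tn{w_1-w_0}_{[0,\tau_*]}\lesssim\Delta N^5,\qquad\tn{w_1}_{[0,\tau_*]}\lesssim N,\qquad\tn{w_1}_{[1,\tau_*]}\lesssim e^{-N}.
\end{equation}
Let $\ell_2$ be the free solution with $\ell_2(1)=\Pi w_2(1)$.
For $\tau\ge2$, the difference $w_2-\ell_2$ has two parts.
The first is the free evolution of $(I-\Pi)w_2(1)$. It contains only modes $\ge N$, and is thus $O(N^Ce^{-2N})$.
The second is the response to the source after time $1$, which is $O(e^{C\tau_*}\varepsilon^{-1}e^{-2N})$ by \eqref{eq:bilinear}.
Since $\tau_*\lesssim N^{1/2}$, \eqref{eq:seed} follows.

(ii) \emph{Low modes.}
The function $w_0$ is $O(N)$ and is supported in $\tau\le\Delta$. So \eqref{eq:bilinear} and \eqref{eq:w1} yield
\begin{equation}\label{eq:w2}
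\tn{w_2-\cT(w_0,w_0)}_{[0,1]}\lesssim\varepsilon^{-\frac12}\Delta^{\frac32}N^6+\varepsilon^{-1}\Delta^2N^{10}\lesssim\Delta/N.
\end{equation}
The function $x:=\Pi\cT(w_0,w_0)$ solves the linear problem with $F=\omega(\tau/\Delta)^2\tilde\zeta$, where $\tilde\zeta:=\Pi\cN(\phi,\phi)$.
Testing with $x$ and with $\hat w_i$ gives
\[
\|x(\Delta)\|\le\Delta\|\tilde\zeta\|+O(\Delta^2),\qquad(x(\Delta),\hat w_i)=\Delta(\tilde\zeta,\hat w_i)+O(\Delta^2).
\]
Hence $Q(x(\Delta))\gtrsim\Delta^2$ by \eqref{eq:phi}.
After time $\Delta$, $x$ is a free solution, so $\|x(1)\|\lesssim\Delta$ and, by \eqref{eq:cone}, $Q(x(1))\gtrsim\Delta^2$.
With \eqref{eq:w2}, we obtain $Q(\ell_2(1))\simeq\|\ell_2(1)\|^2\simeq\Delta^2$.

(iii) \emph{Growth.}
By \eqref{eq:cone}, $e^{-2\sigma\tau}Q(\ell_2(\tau))$ is positive and nondecreasing.
To prove \eqref{eq:growth}, it thus suffices to check that $Q(\ell_2(\tau))\simeq\|\ell_2(\tau)\|^2$.
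The upper bound is clear.
For the lower bound, recall that $\|\ell_2(\tau)\|\le e^{C(\tau-\tau')}\|\ell_2(\tau')\|$.
If $\tau\le2$, then $Q(\ell_2(\tau))\ge Q(\ell_2(1))\gtrsim\|\ell_2(\tau)\|^2$.
If $\tau\ge2$, then \eqref{eq:cone} gives $Q(\ell_2(\tau))\gtrsim\int_{\tau-1}^\tau\|\ell_2\|^2\gtrsim\|\ell_2(\tau)\|^2$.
\end{proof}

\subsection{Nonlinear growth}

Free solutions may have viscous sublayers, where their gradients are not uniformly controlled.
We therefore smooth them, at a scale that depends on their amplitude.

The operator $\cA$ is self-adjoint for the equivalent inner product in which $\gamma$ carries the weight $r^{-1}$ instead of $r$.
For $\lambda\ge1$, let $\cJ_\lambda$ be its spectral projector in $\Hlow$ onto the eigenvalues $\le\lambda^2$.
These projectors are uniformly bounded and commute with $\cA$.

\begin{lemma}[Smoothing]\label{lem:smooth}
For all $w\in\Hlow$ and $\lambda\ge1$,
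\[
\|\cJ_\lambda w\|_{W^{1,\infty}}\lesssim\lambda^2\|w\|,\qquad\|(I-\cJ_\lambda)Bw\|\lesssim\lambda^{-\frac12}\|w\|.
\]
\end{lemma}

\begin{proof}
Let $\cD\psi:=-r(r^{-1}\psi')'+\psi$. This operator is symmetric for the weight $r^{-1}$.
If the velocity in \eqref{eq:low} vanishes at the walls, then $\|v\|^2=\int r^{-1}\psi\cD\psi$ and $\|\nabla v\|^2=\|\nabla\times v\|^2=\int r^{-1}(\cD\psi)^2$.

Let $W:=\cJ_\lambda w$, written as in \eqref{eq:low}, so that $\|W\|_{H^1}+\|\cA W\|\lesssim\lambda^2\|w\|$.
This directly bounds $\gamma_0$ and $\gamma_1$ in $H^2(0,m)$.
If $\tilde\psi$ is the stream function of $\cA W$, the weak form of the Stokes operator gives $\cD(\cD\psi-\tilde\psi)=0$.
On each unit interval, the $H^1$-norm of a solution of this homogeneous equation is controlled by its $L^2$-norm.
Therefore $\|\cD\psi\|_{H^1}\lesssim\|\cD\psi\|_{L^2}+\|\tilde\psi\|_{H^1}$, and $\|\psi\|_{H^3}\lesssim\lambda^2\|w\|$.
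The one-dimensional Sobolev embedding gives the first bound.

For the second, we use that $\|(I-\cJ_\lambda)\hat w\|\lesssim\lambda^{-1}\|\nabla\hat w\|$ for $\hat w\in\Hlow\cap H_0^1$.
This applies directly to the component $\beta v_Y$ of $Bw$, whose $H^1$-norm is $O(\|w\|)$.
The other component has a stream function $\hat\psi\in H_0^1$ with $\cD\hat\psi=r\alpha\gamma_1$, where $\gamma_1$ now refers to $w$. Hence $\|\hat\psi\|_{H^2}+\|\hat\psi'\|_{L^\infty}\lesssim\|w\|$.
Cut $\hat\psi$ off at distance $\lambda^{-1}$ from the walls.
This changes it by $O(\lambda^{-1/2}\|w\|)$ in $H^1$, and produces a function of norm $O(\lambda^{1/2}\|w\|)$ in $H_0^2$.
The second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $N:=\lceil\exp(c\nu^{-1/4})\rceil$ and $\delta:=N^{-\kappa}$.
We choose first $\kappa$ large, then $c$ small, and finally $\nu_0$.

(i) \emph{The force.}
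We take $F=\delta\partial_\tau w_0$ in \eqref{eq:w}.
In the original variables this is an azimuthal force $g$, with $rg_\theta$ equal to $A(Lt_*)^{-1}$ times the last component of $F$.
It is the product of a fixed function of time and a function of space that is linear in $(c_j)$.
Each measurement thus imposes one linear condition on the $N+1$ coefficients $c_j$.
There are at most $N$ measurements, so they all vanish for some unit vector $(c_j)$, which we fix.
Since $m+t_*^{-1}\lesssim N$, \eqref{eq:phi} gives $\|g\|_{C^s}\lesssim\delta N^{17s+18}$. Hence $\|g\|_{C^s}\le1/N$ for $\kappa$ large.

The force $\bar f$ vanishes for $t\ge t_0$. The maximum principle for the second equation in \eqref{eq:axi}, Lemma \ref{lem:base}, and \eqref{eq:profile} then give
\begin{equation}\label{eq:max}
|G|\le\|\bar G(t_0)\|_{L^\infty}+C\delta N\le1\qquad\text{for }\tau\in[0,\tau_*].
\end{equation}

(ii) \emph{Initial phase.}
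Set $\ell:=\delta^2\ell_2$, $a(\tau):=\|\ell(\tau)\|$, and $\tau_1:=\log N$. For $c$ small, $\tau_1<\tau_*$.
On $[0,\tau_1]$, both $\tn{w_1}$ and the norm of $\cT$ are at most $N^{C_1}$, with $C_1$ independent of $\kappa$ and $c$.
Since $w=\delta w_1+\cT(w,w)$, a continuity argument gives $\tn{w}_{[0,\tau_1]}\le2\delta N^{C_1}$ for $\kappa>2C_1$.
Substituting twice in the same identity, we get
\[
\tn{w-\delta w_1-\delta^2w_2}_{[0,\tau_1]}\lesssim\delta^3N^{5C_1}.
\]
By Lemma \ref{lem:seed}, $\delta^2\Delta\lesssim a(\tau_1)\lesssim\delta^2N^C$.
Using \eqref{eq:seed} and $3>12/5$, we can therefore fix $\kappa$ so large that
\begin{equation}\label{eq:start}
\|w(\tau_1)-\ell(\tau_1)\|\le a(\tau_1)^{\frac65},\qquad a(\tau_1)\le1/N.
\end{equation}
On the other hand, $a(\tau_*)\gtrsim N^{-2\kappa-16}e^{\sigma\tau_*}$, which exceeds $1$ for $c$ small.
Given a small constant $a_*\in(0,1)$, there is thus a first time $\tau_2\in(\tau_1,\tau_*)$ such that $a(\tau_2)=a_*$.

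(iii) \emph{Regularity of $\ell$.}
Apply $I-\cJ_\lambda$ to Duhamel's formula for the semigroup generated by $-\varepsilon\cA$. By Lemma \ref{lem:smooth}, for $\tau\ge\tau_1$,
\begin{equation}\label{eq:reg}
\|(I-\cJ_\lambda)\ell(\tau)\|\lesssim e^{-\varepsilon\lambda^2}a(1)+\lambda^{-\frac12}\int_1^\tau a\lesssim\lambda^{-\frac12}a(\tau).
\end{equation}
In the last step we have used \eqref{eq:growth}, together with $e^{-\varepsilon\lambda^2}\lesssim\varepsilon^{-1/4}\lambda^{-1/2}$ and $a(1)\lesssim N^{-\sigma}a(\tau)$.

(iv) \emph{Energy estimate.}
Let $[\tau',\tau'']\subset[\tau_1,\tau_2]$ have length at most $1$, and write $\bar a:=a(\tau')$. On this interval, $a\lesssim\bar a$.
Take $\lambda:=\bar a^{-2/5}$ and $W=(V,\Theta):=\cJ_\lambda\ell$. Then
\[
\partial_\tau W+\varepsilon\cA W=BW+R,\qquad R:=B(I-\cJ_\lambda)\ell-(I-\cJ_\lambda)B\ell,
\]
and Lemma \ref{lem:smooth} and \eqref{eq:reg} give
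\[
\|W\|_{W^{1,\infty}}\lesssim\bar a^{\frac15},\qquad\|W-\ell\|+\|R\|\lesssim\bar a^{\frac65}.
\]
Let $e:=w-W$, with radial component $e_Y$ and last component $e_\gamma$.
The radial forces in the equations of $w$ and $W$ differ by
\[
\alpha\gamma+\frac{\gamma^2}{2Lr^3}-\alpha\Theta=\frac{G+\bar G}{2r^3}\,e_\gamma+\frac{\gamma\Theta}{2Lr^3}.
\]
Test the equation of $e$ with $e$, drop the dissipation, and use $(v\cdot\nabla e,e)=0$. This yields
\[
\frac12\frac d{d\tau}\|e\|^2\le\Big(\Big(\frac{G+\bar G}{2r^3}+\beta\Big)e_\gamma,e_Y\Big)+C\|W\|_{W^{1,\infty}}\|w\|\|e\|+\|R\|\|e\|.
\]
By \eqref{eq:max} and $|\bar G|,|\beta|\le1$, the first term on the right is at most $2\|e_\gamma\|\|e_Y\|\le\|e\|^2$.
Moreover, $\|w\|\le\|e\|+C\bar a$.
For $a_*$ small, Gronwall's lemma therefore shows that $D:=\|w-\ell\|$ satisfies
\[
D(\tau'')\le e^{1.1(\tau''-\tau')}D(\tau')+Ca(\tau')^{\frac65}.
\]
We iterate this inequality from $\tau_1$ in unit steps, and use \eqref{eq:start} and \eqref{eq:growth}. For $\tau\in[\tau_1,\tau_2]$,
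\begin{equation}\label{eq:close}
D(\tau)\lesssim\sum_{0\le j\le\tau-\tau_1}e^{1.1(\tau-\tau_1-j)}a(\tau_1+j)^{\frac65}\lesssim a(\tau)^{\frac65}\sum_{j\ge0}e^{-(\frac65\sigma-1.1)j}\lesssim a_*^{\frac65}.
\end{equation}
The series converges because $\frac65\sigma>1.14$. This is the reason for the choice \eqref{eq:profile}.

(v) \emph{Conclusion.}
By \eqref{eq:growth}, there is a constant $\tau_0$, independent of $a_*$, such that $a(\tau_2-\tau_0)\le a_*/2$.
Here $\tau_2-\tau_0\ge\tau_1$, since $a(\tau_1)\le1/N$ and $a$ grows at a bounded exponential rate.
The energy identity for $\ell$, whose last component we denote by $\gamma_\ell$, gives $\frac{da}{d\tau}\le\|(\alpha+\beta)\gamma_\ell\|$.
Hence $\|(\alpha+\beta)\gamma_\ell\|\ge a_*/(2\tau_0)$ at some time in $[\tau_2-\tau_0,\tau_2]$.
We now fix $a_*$ so small that, by \eqref{eq:close}, $\|(\alpha+\beta)\gamma\|\ge a_*/(4\tau_0)$ at that time.

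Since $\alpha+\beta$ is bounded in $L^2\cap L^\infty$, H\"older's inequality gives $\|\gamma\|_{L^q}\gtrsim1$ on the strip for all $q\in[2,\infty]$.
The azimuthal velocities of the two flows differ by $A\gamma/(Lr)$.
A meridian section of $\Omega$ consists of $m$ copies of the strip, each scaled by $1/m$.
The $L^q(\Omega)$-norm of the difference is thus $\gtrsim m^{-1/q}\simeq\nu^{1/(2q)}$, with a constant independent of $c$.
\end{proof}

\subsection{Lower bounds}\label{sec:conclusion}

\begin{proof}[Proof of Theorems \ref{thm:annulus} and \ref{thm:channel}]
Let $\cM$ be a method of size $n\le\exp(c\nu^{-1/4})$. Apply Proposition \ref{prop:key} to the measurements associated with $\bar f$ in Definition \ref{def:method}.
Both $\bar f$ and $\bar f+g$ have $C^s$-norm at most $\eta$, and $\cM(\bar f+g)=\cM(\bar f)$.
By the triangle inequality, the error is at least $c\nu^{1/(2q)}$ for one of these two forces. This is \eqref{eq:annulus}.
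The uniform bounds follow by taking $\nu=\min(\nu_0,(c/\log n)^4)$.

For Theorem \ref{thm:channel}, use Proposition \ref{prop:channel} below and $\nu=\min(\nu_0,(c/\log n)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For an integer $K\ge1$, let $\cF_K$ be the set of $f\in\cF$ such that $\|u^\nu[f]-\cM_{n,\nu}(f)\|_{\infty,q}\le K\rho_n$ for all $n$ and $\nu$.
For fixed $\nu$, the map $f\mapsto u^\nu[f]$ is continuous for the norm $\|\cdot\|_{\infty,2}$, and $\|\cdot\|_{\infty,q}$ is lower semicontinuous for that norm. Hence $\cF_K$ is closed.
By Baire's theorem, it suffices to show that its interior is empty.

Suppose not.
Forces that vanish near $t=0$ are dense in $\cF$. So there are $s$, $\eta$, $T_0\in(0,T)$, and $f_0\in\cF$ vanishing on $[0,T_0]$, such that $\cF_K$ contains all $f\in\cF$ with $\|f-f_0\|_{C^s}\le\eta$.
Apply Proposition \ref{prop:key} or \ref{prop:channel} with final time $T_0$, extending the forces by zero.
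Choose $\nu$ in terms of $n$ as in the previous proof, and use the measurements of $\cM_{n,\nu}$ associated with $f_0+\bar f$.
The forces $f_0+\bar f$ and $f_0+\bar f+g$ lie in $\cF_K$ and give the same output, and $f_0$ does not affect their flows on $[0,T_0]$.
Therefore $K\rho_n\gtrsim(\log n)^{-\varpi}$ for all large $n$, which contradicts the assumption on $\rho_n$.
\end{proof}

\appendix

\section{The plane channel}\label{sec:channel}

\begin{proposition}[Invisible perturbations in the channel]\label{prop:channel}
Let $\Omega=\Omega_{\rm c}$.
Proposition \ref{prop:key} holds with $\nu^{-1/4}$ replaced by $\nu^{-1/2}$ and with the conclusion $\|u^\nu[\bar f+g]-u^\nu[\bar f]\|_{\infty,2}\ge2c\nu^{3/4}$.
\end{proposition}

\begin{proof}
(i) \emph{Setting.}
Lemma \ref{lem:base} holds with $r\equiv1$, and $A\bar G\be_z$ is the flow driven by $\bar f:=AU'\chi\be_z$.
The function $U$ is chosen in (ii), after which $A$ is fixed as before.
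We rescale as above, now with $t_*:=(Am)^{-1}$, so that $\varepsilon\simeq\nu^{1/2}$ and $\tau_*\simeq\varepsilon^{-1}$.
Let $H$ be the space of solenoidal fields on the strip that are tangent to the walls, with no parity imposed.
Then $w:=u/A-\bar G\be_Z$ solves \eqref{eq:w}, where $\cA$ is the Stokes operator and
\[
Bw:=-\PP(\bar G\partial_Zw+w_Y\partial_Y\bar G\,\be_Z),\qquad\cN(w,\tilde w):=-\PP((w\cdot\nabla)\tilde w).
\]
We still have $(Bw,w)\lesssim\|w\|^2$ and \eqref{eq:bilinear}.
The elements of $\Hlow$ are the fields $\Re[(\psi,i\psi')e^{iZ}]+v_0(Y)\be_Z$. The operator $B$ is bounded on $\Hlow$ and vanishes on the mode $0$.

(ii) \emph{Linear growth.}
Put $G_0(Y):=\cG_0(Y/L)$. On $X:=H_0^1((0,\infty);\mathbb C)$, the limit operator is given by
\[
\langle B_0\psi,\varphi\rangle_{H^1}=-i\int_0^\infty\big(G_0(\psi'\overline{\varphi'}+\psi\overline\varphi)-G_0'\psi\overline{\varphi'}\big).
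\]
It is skew-adjoint up to a compact operator, and it depends continuously, in operator norm, on $G_0\in H^1$.
In the variable $Y/L$, the equation $B_0\psi=-i\mathsf c\psi$ is Rayleigh's equation
\[
(\cG_0-\mathsf c)(-\psi''+L^2\psi)+\cG_0''\psi=0.
\]
As in the classical treatment of broken-line profiles \cite{DR}, first replace $\cG_0$ by $\max(0,1-|Y-1|)$.
Seek $\psi$ such that $-\psi''+L^2\psi$ is a combination of Dirac masses at $1$ and $2$.
With $\mathsf g_{jl}:=(e^{-L|j-l|}-e^{-L(j+l)})/(2L)$, a nonzero solution exists when $\mathsf c$ is an eigenvalue of
\[
\begin{pmatrix}1-2\mathsf g_{11}&-2\mathsf g_{12}\\ \mathsf g_{12}&\mathsf g_{22}\end{pmatrix}.
\]
The discriminant of this matrix is $(1-2\mathsf g_{11}-\mathsf g_{22})^2-8\mathsf g_{12}^2$.
The quantity $2\mathsf g_{11}+\mathsf g_{22}$ tends to $4$ as $L\to0$ and to $0$ as $L\to\infty$, so we can fix $L$ such that it equals $1$.
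Then $B_0$ has an eigenvalue with positive real part.
This isolated eigenvalue persists under small perturbations. By Lemma \ref{lem:base}(i), we can thus fix $U$ such that the operator $B_0$ of the reachable profile $\cG_0$ has one too.

Choose $\sigma>0$ as in Lemma \ref{lem:form}, with $P_+\ne0$, regarding $X$ as a real space.
Derivatives of test functions are dense in $L^2(0,\infty)$. Hence there is a complex $b\in C_c^\infty(0,\infty)$ such that $P_+\psi_{b'}\ne0$.
Since $\bar G-G_0\to0$ in $C^1$ as $(\nu,T_1)\to0$, point (ii) of the proof of Lemma \ref{lem:linear} applies with $\xi=\psi$.
It gives \eqref{eq:cone} for $\zeta:=\PP(\Re(b'e^{iZ})\be_Y)$.

(iii) \emph{Excitation.}
Take $\phi_j:=(\partial_Z\Psi_j,-\partial_Y\Psi_j)$, with
\[
\Psi_j:=k_j^{-1}\chi_b\sin k_jZ+(k_j+1)^{-1}\Im\big(be^{i(k_j+1)Z}\big).
\]
The part of $\phi\otimes\phi$ in the modes $0$ and $1$ is $\big(\frac12\chi_b^2+\frac12|b|^2+\Re(be^{iZ})\big)\be_Y\otimes\be_Y+O(1/N)$ in $C^1$.
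Hence $\Pi\cN(\phi,\phi)=-\zeta+O(1/N)$, so that \eqref{eq:phi} and Lemma \ref{lem:seed} hold.
In particular, $\|w_2(\tau_*)\|\gtrsim\Delta e^{\sigma\tau_*}$.

Let $N:=\lceil\exp(c\nu^{-1/2})\rceil$. As before, we fix $(c_j)$ so that the measurements vanish on $g=At_*^{-1}\delta\partial_\tau w_0$ for every $\delta$.
We also fix $\kappa\ge2$ such that $\|g\|_{C^s}\le1/N$ whenever $|\delta|\le N^{-\kappa}$.

(iv) \emph{Nonlinear growth.}
Let $\Lambda\ge1$ be a constant such that $(Bw,w)\le(\Lambda-1)\|w\|^2$.
Put $\mu:=\sigma/4$, and fix an integer $M\ge2$ with $(M+1)\mu\ge2\Lambda$.
For $2\le j\le M$, let $w_j:=\sum_{i=1}^{j-1}\cT(w_i,w_{j-i})$, and set
\[
\mathfrak a(\tau):=\max_{1\le j\le M}\big(\varepsilon^{-1}\tn{w_j}_{[0,\tau]}\big)^{1/j}.
\]
Let $\tau_2$ maximize $e^{-\mu\tau}\mathfrak a(\tau)$ over $[0,\tau_*]$. This choice spares us sharp upper bounds on the linear evolution.
For $a_*\in(0,\frac12)$, put
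\[
\delta_0:=a_*/\mathfrak a(\tau_2),\qquad\mathsf E(\tau):=a_*e^{-\mu(\tau_2-\tau)}.
\]
We have $\mathfrak a(\tau_2)\ge e^{-\mu\tau_*}\mathfrak a(\tau_*)\gtrsim N^{-8}e^{\sigma\tau_*/4}$, so that $\delta_0\le N^{-\kappa}$ for $c$ small.
By the definition of $\tau_2$,
\begin{equation}\label{eq:terms}
\delta_0^j\tn{w_j}_{[0,\tau]}\le\varepsilon\mathsf E(\tau)^j\qquad(\tau\le\tau_2,\ j\le M),
\end{equation}
with equality at $\tau=\tau_2$ for some $j$.

For $|\delta|\le\delta_0$, let $w$ solve \eqref{eq:w} with $F=\delta\partial_\tau w_0$, and let $W:=\sum_{j=1}^M\delta^jw_j$.
The field $W$ solves the same problem up to the divergence of $R:=\sum\delta^{i+j}w_i\otimes w_j$, where the sum is over $1\le i,j\le M$ with $i+j>M$.
By \eqref{eq:terms} and Ladyzhenskaya's inequality,
\[
\tn{W}_{[0,\tau]}\le2\varepsilon\mathsf E(\tau),\qquad\int_0^\tau\|R\|^2\lesssim\varepsilon^3\mathsf E(\tau)^{2M+2}.
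\]
Since $|((e\cdot\nabla)W,e)|\lesssim\|\nabla W\|\|e\|\|e\|_{H^1}$, the difference $e:=w-W$ satisfies
\[
\frac d{d\tau}\|e\|^2+\varepsilon\|e\|_{H^1}^2\le\big(2\Lambda+C\varepsilon^{-1}\|\nabla W\|^2\big)\|e\|^2+C\varepsilon^{-1}\|R\|^2.
\]
The integral of $\varepsilon^{-1}\|\nabla W\|^2$ over $[0,\tau_2]$ is at most $1$.
Gronwall's lemma, an integration by parts in time, and $(M+1)\mu\ge2\Lambda$ therefore give
\begin{equation}\label{eq:remainder}
\tn{e}_{[0,\tau]}^2\lesssim\varepsilon^{-1}\int_0^\tau e^{2\Lambda(\tau-\tau')}\|R(\tau')\|^2d\tau'\lesssim\varepsilon^2\mathsf E(\tau)^{2M+2}.
\end{equation}

By Lagrange interpolation, each $\delta_0^jw_j$ is a linear combination of values of $W$ at points of $[-\delta_0,\delta_0]$, with coefficients depending only on $M$.
The equality case in \eqref{eq:terms} then shows that $\tn{W}_{[0,\tau_2]}\gtrsim\varepsilon a_*^M$ for some $|\delta|\le\delta_0$, which we fix.
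We also fix $a_*$ so small that this lower bound dominates the bound $\varepsilon a_*^{M+1}$ on the remainder given by \eqref{eq:remainder}. Thus
\[
\tn{w}_{[0,\tau_2]}\gtrsim\varepsilon,\qquad\|w(\tau)\|\lesssim\varepsilon e^{-\mu(\tau_2-\tau)}\quad(\tau\le\tau_2).
\]
Finally, the energy identity for $w$ gives
\[
\varepsilon^2\lesssim\tn{w}_{[0,\tau_2]}^2\lesssim\int_0^{\tau_2}\big(\|w\|+\|F\|\big)\|w\|\lesssim(\varepsilon+|\delta|N)\sup_{[0,\tau_2]}\|w\|.
\]
Since $|\delta|N\le1/N\lesssim\varepsilon$, we conclude that $\sup_{[0,\tau_2]}\|w\|\gtrsim\varepsilon$.
In the original variables, the two flows differ in $L^2(\Omega)$ by at least a constant times $Am^{-1/2}\varepsilon\simeq\nu^{3/4}$.
\end{proof}

\end{document}
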